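\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{The exact range of one-way continuous variable\\ quantum key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the standard analysis of Gaussian key distribution protocols, collective attacks reduce both the key rate and the range. We show that suitable classical processing removes the second effect. If the party who defines the key records at most two quadratures per pulse, one-way reconciliation gives a key secure against general attacks exactly when no individual Gaussian attack lets the eavesdropper estimate these data as well as the other party. For coherent states and heterodyne detection, with transmission $T$ and excess noise $\xi$, direct reconciliation works if and only if $T>1/2$ and $\xi<2(2T-1)^2/[T(4T-1)]$. Its loss limit is thus 3~dB rather than 1.4~dB. Reverse reconciliation works, for strong enough modulation, if and only if $\xi<2/(4-T)$. It thus tolerates half a shot-noise unit at any distance, and no other receiver tolerates more. The proof rests on an uncertainty relation of Hardy type. The rates it guarantees are positive but can be extremely small.
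\end{abstract}
\maketitle

Quantum key distribution (QKD) with Gaussian-modulated coherent states needs only a laser and a homodyne \cite{GG,nature} or heterodyne \cite{hetero} detector. Its usual post-processing is one-way. One party, the \emph{reference}, defines the key and sends correction data to the other, the \emph{partner}. The reference is Alice in direct reconciliation and Bob in reverse reconciliation.

Grosshans \cite{G05} and Navascu\'es and Ac\'in \cite{NA} computed the rates of these protocols against collective attacks. According to \cite{G05}, such attacks shorten the range of the direct heterodyne protocol: its rate vanishes at the transmission $e/(e+1)\simeq0.73$, against $1/2$ for individual attacks. The analysis was later extended to arbitrary collective attacks \cite{optimal} and to general attacks \cite{general}. With excess noise the gap is wider. At strong modulation and high loss, the usual reverse heterodyne rate behaves as $T/2-(T\xi/2)\ln(1/T)$. The noise it tolerates therefore vanishes like $1/\ln(1/T)$, whereas the best individual Gaussian attacks \cite{LG,SMGC} leave a key up to $\xi=1/2$. Trusted noise \cite{trusted} and Gaussian post-selection \cite{filter} enlarge the secure region, but to our knowledge its true boundary has not been determined for these protocols.

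In this letter we determine that boundary and show that it coincides with the one for individual attacks. The optical setup is unchanged, apart from heterodyne test rounds in the homodyne case.

We first state a criterion valid for a wide class of Gaussian protocols and show that it is necessary. We then prove an uncertainty relation and use it to obtain a key against collective attacks. The criterion is evaluated for direct and reverse reconciliation, and security is finally extended to general attacks.

The closest recent result is that of Mele \emph{et al.} \cite{Mele} (see also \cite{land}): a one-mode Gaussian channel has positive quantum capacity exactly when it is not antidegradable. It uses non-Gaussian inputs and quantum decoding, so it does not apply to a fixed detector. For heterodyne detection the region we find is strictly smaller. Several of our ingredients have earlier sources. The individual attacks are those of \cite{virtual,LG,SMGC}. The acceptance function is the truncated Gaussian filter of \cite{filter}, used here with a gain at which the untruncated filter need not be normalizable. Turning a gap between relative entropies into secrecy by means of a rare symbol goes back to the theory of less noisy channels \cite{lessnoisy}. The uncertainty relation is a finite-moment relative of Hardy's theorem and its twisted versions \cite{Hardy}.

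\paragraph{Notations.}

Logarithms are natural, and the vacuum has unit quadrature variance. Alice's average state has variance $V=2N+1>1$. The channel has transmission $0<T<1$ and excess noise $\xi\ge0$, referred to its input. We set $\tau=T\xi/2$ and $\chi=(1-T)/T+\xi$. Equivalently \cite{virtual}, Alice heterodynes one half of a two-mode squeezed vacuum. The parties then share the centered Gaussian state $\rho_{AB}$ with photon numbers and correlation
\begin{equation}\label{state}
\begin{gathered}
n_A=N,\qquad n_B=TN+\tau,\\
\kappa=\langle a_Aa_B\rangle=\sqrt{TN(N+1)}.
\end{gathered}
\end{equation}

Our criterion allows any centered Gaussian state $\rho_{AB}$ of finitely many modes. Each party may add trusted vacuum modes and then measures commuting quadratures, meaning real linear combinations of canonical operators. The reference measures two quadratures $y_1,y_2$, with outcome $Y$. For homodyne detection, $y_2=0$. The partner measures any number, with outcome $X$, and we put $\Sigma=\Cov(Y|X)$. Let $L$ denote all the modes of both parties, and let $\Psi$ be a Gaussian purification of their state by Eve's system $E$. We say that Eve \emph{matches} the partner if some Gaussian measurement on $E$ has an outcome $Z$ with
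\begin{equation*}
\Cov(Y|Z)\le\Sigma .
\end{equation*}

In a one-way protocol, a random sample of the pulses is heterodyned and disclosed, and serves only to accept or abort. The reference may process the remaining data in any way, using private randomness. Only the reference sends messages about them. We say that \emph{a key is available} if some sequence of such protocols has a positive asymptotic rate, aborts with vanishing probability on the expected state, and has vanishing composable security error against arbitrary attacks. Our main result is
\begin{equation}\label{main}
\boxed{\begin{gathered}\text{A key is available if and only if}\\ \text{Eve does not match the partner.}\end{gathered}}
\end{equation}

\paragraph{Individual attacks.}

Suppose that Eve matches the partner. The law of $(X,Y)$ can be generated by drawing $X$, adding to $\Ex[Y|X]$ an independent Gaussian vector of covariance $\Sigma-\Cov(Y|Z)$, and then adding another of covariance $\Cov(Y|Z)$. The intermediate vector has the same joint law with $Y$ as $\Ex[Y|Z]$. From $Z$, Eve can therefore sample a variable $X'$ such that $(X',Y)$ has the law of $(X,Y)$. She passes the test, runs the partner's algorithm on $X'$, and finds the key as often as the partner does. This proves the ``only if'' part of \eqref{main}.

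When $Y$ is a heterodyne outcome, more is true. Heterodyne statistics determine a state, so $X'$ and $X$ have the same joint state with the reference's \emph{unmeasured} mode. The attack then defeats every measurement of the reference, including collective ones.

Suppose from now on that Eve does not match the partner. We express this fact by an operator on $L$. For quadratures $f_1,f_2$ of $E$, define the Hermitian matrix
\begin{equation*}
G_{jk}(f)=\langle(y_j-f_j)(y_k-f_k)\rangle ,
\end{equation*}
as in Holevo's estimation bound \cite{Holevo}. Let $\mathcal K$ be the set of real symmetric $2\times2$ matrices that dominate $G(f)$ for some $f$. It is convex, because $u^\dagger G(f)u=\|\sum_ku_k(y_k-f_k)\Psi\|^2$ is convex in $f$. It is closed, because $\tr G(f)$ diverges with $f$.

We claim that $\Sigma\notin\mathcal K$. If $\Sigma\ge G(f)$, Eve can choose quadratures $g_1,g_2$ of two vacuum modes with $\langle g_jg_k\rangle=\Sigma_{jk}-G_{jk}$, since every one-photon vector has the form $g|0\rangle$. The Gram matrix of the operators $y_j-f_j-g_j$ is then the real matrix $\Sigma$. Hence $f_1+g_1$ and $f_2+g_2$ commute, and measuring them matches the partner.

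There is thus a real symmetric $\Lambda$ with $\tr\Lambda\Sigma<\inf_{\Gamma\in\mathcal K}\tr\Lambda\Gamma$. The set $\mathcal K$ consists of positive matrices and is stable under adding such matrices. So $\Lambda\ge0$, and a small perturbation gives $\Lambda>0$. Replacing $Y$ by $\Lambda^{1/2}Y$, we may take $\Lambda=\openone$.

Put $y=y_1+iy_2$, $v=\tr\Sigma$ and $d=y-f_1-if_2$. The matrix $\operatorname{Re}G+|\operatorname{Im}G_{12}|\openone$ belongs to $\mathcal K$, and its trace is the square of the norm
\begin{equation*}
\|d\|_\Psi=\max\{\|d\Psi\|,\|d^\dagger\Psi\|\}.
\end{equation*}
In this norm, the distance from $y$ to the complex span of Eve's quadratures therefore exceeds $\sqrt v$.

Expand $d=\sum_k(\lambda_kc_k+\mu_kc_k^\dagger)$ in modes $c_k$ that annihilate $\Psi$, and expand a second linear operator $b$ with coefficients $\lambda',\mu'$. Then $\|d\|_\Psi=\max\{|\lambda|,|\mu|\}$ and $[b,d^\dagger]=\lambda'\cdot\bar\lambda-\mu'\cdot\bar\mu$. The dual norm under this pairing is $|\lambda'|+|\mu'|=\|b^\dagger\Psi\|+\|b\Psi\|$. By the Hahn--Banach theorem there is a $b$ that commutes with all of Eve's quadratures, and so acts on $L$ alone, such that
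\begin{equation}\label{dual}
[b,y^\dagger]=1,\qquad \sqrt v\,\big(\|b\Psi\|+\|b^\dagger\Psi\|\big)<1 .
\end{equation}

Finally, group the pulses in pairs, called rounds. Replace $y$ by $(y^{(1)}+iy^{(2)})/\sqrt2$, and $b$ likewise. This preserves \eqref{dual} and the normality of $y$. In addition, $\langle b^2\rangle=0$, and the complex outcome $Y$ of $y$ is, given $X$, a circular Gaussian of variance $v$. We fix numbers with
\begin{equation}\label{params}
\begin{gathered}
\alpha>\sqrt v,\quad \beta_1>\|b\Psi\|,\quad \beta_2>\|b^\dagger\Psi\|,\\
\alpha(\beta_1+\beta_2)<1 .
\end{gathered}
\end{equation}

\paragraph{An uncertainty relation for tails.}

Individual attacks are bounded by Heisenberg's relation, which concerns variances. For collective attacks we need a relation that concerns tails. Let $y$ be normal, $[b,y^\dagger]=1$ and $\alpha(\beta_1+\beta_2)<1$. We show that for every $\epsilon>0$ there is an $m$ such that every vector $\phi$ with finite moments obeys
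\begin{equation}\label{hardy}
\|\phi\|^2\le\epsilon\sum_{j=0}^m\frac1{j!}\bigg[\frac{\|y^j\phi\|^2}{\alpha^{2j}}+\frac{\|b^j\phi\|^2}{\beta_1^{2j}}+\frac{\|b^{\dagger j}\phi\|^2}{\beta_2^{2j}}\bigg].
\end{equation}

Define a linear functional on polynomials in $z$ by $\ell(z^j)=\langle\phi|y^{\dagger j}b^j|\phi\rangle/j!$. The commutation relation gives the ordering formula
\begin{equation*}
\frac{b^jy^{\dagger j}}{j!}=\sum_{k=0}^j\binom jk\frac{y^{\dagger k}b^k}{k!},
\end{equation*}
so that $\ell((1+z)^j)=\langle\phi|b^jy^{\dagger j}|\phi\rangle/j!$. Normality gives $\|y^{\dagger j}\phi\|=\|y^j\phi\|$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\ell(z^j)|&\le\|y^j\phi\|\,\|b^j\phi\|/j!,\\
|\ell((1+z)^j)|&\le\|y^j\phi\|\,\|b^{\dagger j}\phi\|/j!.
\end{align*}

The closed disks $|z|\le\alpha\beta_1$ and $|1+z|\le\alpha\beta_2$ are disjoint, and the complement of their union is connected. Runge's theorem gives a polynomial $P$, of some degree $m$, with $|P|\le\epsilon$ on the first disk and $|1-P|\le\epsilon$ on the second. Write $P=\sum_jr_jz^j$ and $1-P=\sum_js_j(1+z)^j$. Cauchy's estimates give $|r_j|\le\epsilon(\alpha\beta_1)^{-j}$ and $|s_j|\le\epsilon(\alpha\beta_2)^{-j}$. Since $\|\phi\|^2=\ell(P)+\ell(1-P)$,
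\begin{equation*}
\|\phi\|^2\le\epsilon\sum_{j=0}^m\frac{\|y^j\phi\|}{j!\,\alpha^j}\bigg[\frac{\|b^j\phi\|}{\beta_1^j}+\frac{\|b^{\dagger j}\phi\|}{\beta_2^j}\bigg].
\end{equation*}
The arithmetic--geometric mean inequality yields \eqref{hardy}.

\paragraph{Collective attacks.}

For a large constant $M$, let
\begin{equation*}
W(Y)=\min\{e^{|Y|^2/\alpha^2},M\}.
\end{equation*}
In each round the reference draws a secret number $R$ uniformly from $[0,M]$. The public flag is $F=1$ if $R\le W(Y)$, and $F=0$ otherwise. The secret bit is $U=1$ if $R\le1$, and $U=0$ otherwise. A round with $U=1$ is always flagged and is selected independently of $Y$. The other flagged rounds are biased towards large $|Y|$. The secret is which flagged rounds are of the first kind.

We bound the Devetak--Winter rate \cite{DW}
\begin{equation*}
\Delta I=I(U;X|F)-I(U;E|F).
\end{equation*}
Write $\Psi$ also for the projector on $\Psi$, and put $\rho=\tr_L\Psi$, $\sigma=\tr_L[W(y)\Psi]$ and $w=\tr\sigma>1$. Since $W\ge1$, we have $\rho\le\sigma$. Only flagged rounds contribute to $\Delta I$. They occur with probability $w/M$, and among them $U=1$ has probability $p=1/w$.

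In a flagged round Eve's state is $\sigma/w$. It is $\rho$ if $U=1$, and $\rho_0=(\sigma-\rho)/(w-1)$ if $U=0$. From $\rho_0\le(\sigma/w)/(1-p)$ we get
\begin{equation*}
(1-p)D(\rho_0\|\sigma/w)\le-(1-p)\ln(1-p)\le p ,
\end{equation*}
where $D(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$. Hence
\begin{equation*}
I(U;E|F=1)\le p\,[D(\rho\|\sigma)+\ln w+1].
\end{equation*}
For the partner, conditioning on $F=1$ multiplies the density of $X$ by $\Ex[W|X]/w$, while conditioning on $U=1$ leaves it unchanged. Keeping only the term $U=1$ gives
\begin{equation*}
I(U;X|F=1)\ge p\,\big[\ln w-\Ex\ln\Ex[W|X]\big].
\end{equation*}
Bounding $W$ by the exponential and doing the Gaussian integral gives $\Ex\ln\Ex[W|X]\le c_X$, where
\begin{equation*}
c_X=\ln\frac{\alpha^2}{\alpha^2-v}+\frac{\Ex|Y|^2-v}{\alpha^2-v}
\end{equation*}
does not depend on $M$. Altogether,
\begin{equation}\label{rate}
\Delta I\ge\frac{-D(\rho\|\sigma)-c_X-1}{M}.
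\end{equation}

It remains to show that $D(\rho\|\sigma)\to-\infty$ as $M\to\infty$. Fix $\epsilon$, take $m$ from \eqref{hardy}, and put $W_m(Y)=\sum_{j\le m}|Y|^{2j}/(j!\alpha^{2j})$. Then $W_m\le W+(W_m-M)_+$, and $\Ex(W_m-M)_+\le1$ for large $M$. Apply \eqref{hardy} to $\phi=\langle\psi|\Psi\rangle$ for each vector $\psi$ of $E$. The result is the operator inequality
\begin{equation}\label{dom}
\rho\le\epsilon(\sigma+\zeta),
\end{equation}
where $\zeta\ge0$ is given by
\begin{multline*}
\zeta=\tr_L[(W_m(y)-M)_+\Psi]\\
+\sum_{j=0}^m\frac1{j!}\tr_L\bigg[\frac{b^j\Psi b^{\dagger j}}{\beta_1^{2j}}+\frac{b^{\dagger j}\Psi b^j}{\beta_2^{2j}}\bigg].
\end{multline*}
Since $\langle b^2\rangle=0$, Wick's theorem gives $\|b^j\Psi\|^2=j!\|b\Psi\|^{2j}$, and likewise for $b^\dagger$. By \eqref{params},
\begin{equation*}
\tr\zeta\le c_E=1+\frac{\beta_1^2}{\beta_1^2-\|b\Psi\|^2}+\frac{\beta_2^2}{\beta_2^2-\|b^\dagger\Psi\|^2},
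\end{equation*}
which does not depend on $\epsilon$.

For $t>0$ let $J=(\sigma+t)^{-1}$. The inequality $(1+x)^{-1}\ge1-x$, applied to $x=J^{1/2}\zeta J^{1/2}$, and \eqref{dom} give
\begin{equation*}
J-J\zeta J\le(\sigma+\zeta+t)^{-1}\le(\rho/\epsilon+t)^{-1}.
\end{equation*}
Using $\rho\le\sigma$, we obtain
\begin{equation*}
\tr\rho J\le\tr\rho(\rho/\epsilon+t)^{-1}+\tr\zeta\sigma J^2 .
\end{equation*}
Now integrate over $t$, using $\ln x=\int_0^\infty[(1+t)^{-1}-(x+t)^{-1}]dt$ and $\int_0^\infty\sigma J^2dt\le\openone$. The Gaussian state $\rho$ has finite entropy, so
\begin{equation*}
D(\rho\|\sigma)\le\ln\epsilon+c_E .
\end{equation*}
We choose $\ln(1/\epsilon)=c_X+c_E+2$. For all large $M$, \eqref{rate} then gives
\begin{equation}\label{positive}
\boxed{\Delta I\ge1/M>0}
\end{equation}
nats per round. So far Eve holds the purification of the expected state and may measure it collectively. All other attacks are treated at the end of this letter.

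\paragraph{Heterodyne detection.}

We return to the state \eqref{state} and label the modes of the reference and the partner by 1 and 2. The partner's ideal heterodyne measurement leaves mode 1 in a displaced thermal state with photon number
\begin{equation}\label{nbar}
\bar n=n_1-\kappa^2/(n_2+1).
\end{equation}
We allow the reference's detector a trusted noise $\nu\ge0$, which accounts for inefficiency and electronic noise. With vacuum modes $u$ and $u'$, it measures $y=a_1+\sqrt{1+\nu}\,u^\dagger+\sqrt\nu\,u'$. Thus $v=\bar n+1+\nu$.

Let $C=\cosh\theta$, $S=\sinh\theta$, $t=S/C$, and
\begin{equation*}
c_1=Ca_1-Sa_2^\dagger,\qquad c_2=Ca_2-Sa_1^\dagger .
\end{equation*}
These modes annihilate a two-mode squeezed vacuum with $S^2$ photons per mode. Their moments in $\rho_{AB}$ are
\begin{align*}
\langle c_1^\dagger c_1\rangle&=C^2n_1+S^2(n_2+1)-2SC\kappa,\\
\langle c_1c_2\rangle&=(C^2+S^2)\kappa-SC(n_1+n_2+1),
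\end{align*}
and symmetrically for $\langle c_2^\dagger c_2\rangle$. The determinant $\delta(\theta)=\langle c_1^\dagger c_1\rangle\langle c_2^\dagger c_2\rangle-\langle c_1c_2\rangle^2$ satisfies $\delta'=2\langle c_1c_2\rangle$ and
\begin{equation*}
\delta=-C^2\big[(N+1)(1+\tau)t^2-2\kappa t+N(T-\tau)\big].
\end{equation*}
Choose the smallest $\theta\ge0$ with $\delta\ge0$, namely
\begin{equation}\label{t}
t=\sqrt{\frac N{N+1}}\;\frac{\big[\sqrt T-\sqrt{\tau(1+\tau-T)}\big]_+}{1+\tau}.
\end{equation}
We claim that
\begin{equation}\label{het}
\boxed{\text{a key is available}\iff\bar n<S^2 .}
\end{equation}

Since $\delta\ge0$, the state $\rho_{AB}$ is a Gaussian mixture of coherent states of $c_1,c_2$, that is, of displaced two-mode squeezed vacua. Eve can learn the displacement by a Gaussian measurement on her purification. This leaves mode 1 in a displaced thermal state with $S^2$ photons. She therefore matches the partner if $\bar n\ge S^2$.

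If $\bar n<S^2$, then $\theta>0$ is the first zero of $\delta$, so $\delta'\ge0$ there. Hence $\langle c_j^\dagger c_j\rangle=p_j^2$ and $\langle c_1c_2\rangle=p_1p_2$ with $p_1,p_2\ge0$. These do not both vanish, because $\rho_{AB}$ is mixed for $T<1$. Put
\begin{equation*}
b=p_2c_1-p_1c_2^\dagger-\frac{p_1\sqrt{1+\nu}}S\,u^\dagger+\frac{p_2\sqrt\nu}C\,u' .
\end{equation*}
Direct computation gives
\begin{gather*}
\|b\Psi\|=\frac{p_1}S\sqrt{C^2+\nu},\qquad \|b^\dagger\Psi\|=\frac{p_2}C\sqrt{C^2+\nu},\\
[b,y^\dagger]=(C^2+\nu)\Big(\frac{p_1}S+\frac{p_2}C\Big).
\end{gather*}
After normalizing $b$, condition \eqref{dual} reads $v<C^2+\nu$, which is $\bar n<S^2$. This proves \eqref{het}. The value $2S^2+1$ agrees with Eve's optimal conditional variance in \cite{LG,SMGC}.

\paragraph{Direct heterodyne key distribution.}

When Alice is the reference, \eqref{nbar} gives
\begin{equation*}
\frac{\bar n}{\bar n+1}=\frac N{N+1}\,\frac{1+\tau-T}{1+\tau}.
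\end{equation*}
Condition \eqref{het} says that this is less than $t^2$, or
\begin{equation*}
\sqrt{1+\tau-T}\,\big(\sqrt{1+\tau}+\sqrt\tau\big)<\sqrt T .
\end{equation*}
Let $x=(\sqrt{1+\tau}+\sqrt\tau)^2\ge1$, so that $\tau=(x-1)^2/4x$. The condition becomes $x<4T-1$. For every modulation variance, a key is thus available if and only if
\begin{equation}\label{direct}
\boxed{T>\frac12\quad\text{and}\quad\xi<\frac{2(2T-1)^2}{T(4T-1)}.}
\end{equation}

No other source does better. Outside this region, $X'$ and $X$ have the same joint state with Alice's half of the squeezed vacuum. That state has full Schmidt rank, so the channels from the input to $X'$ and to $X$ coincide. Hence \eqref{direct} is the exact condition for the channel, followed by heterodyne detection, to have positive private capacity.

On the purely lossy channel of \cite{G05} the argument can be made explicit. Let $T=\frac12+\eta$, and let $Y$ be the amplitude of Alice's coherent state, so that $1/v=1/N+T$. No pairing is needed. Take $1/\alpha^2=1/N+\frac12$ and $\ln M=s/\alpha^2$. Then $1-v/\alpha^2=v\eta$, and $c_X=O(1/\eta)$ at fixed $N$. Both $\rho$ and $\sigma$ are diagonal in the photon number $k$. If $(1-T)(s-1)\ge1$, then
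\begin{equation*}
\sigma_k\ge\frac1N\int_{s-1}^s e^{\eta r}\,\frac{[(1-T)r]^k}{k!}\,dr\ge\frac{e^{\eta(s-1)}}{N\,k!}.
\end{equation*}
Thus $D(\rho\|\sigma)\le-\eta(s-1)+O(1)$. By \eqref{rate}, some $s=O(\eta^{-2})$ gives $\Delta I\ge\exp[-O(\eta^{-2})]$ as $\eta\to0$. The mechanism is visible here. A pulse of $r\gg1$ photons looks dim to Eve with probability about $e^{-(1-T)r}$, but to Bob only with probability about $e^{-Tr}$.

\paragraph{Direct homodyne key distribution.}

For a single quadrature $Q$ of one mode, the smallest conditional variance Eve can reach is known \cite{virtual}. It is the inverse of the variance of the conjugate quadrature $P$, given the $P$ quadrature of the other mode, and she attains it by measuring $Q$ quadratures. Bob's conditional variance on either quadrature of Alice's mode is $(V\chi+1)/(V+\chi)$. Eve matches him exactly when this is at least 1, that is, when $\chi\ge1$. By \eqref{main}, a key is available if and only if
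\begin{equation*}
\boxed{\xi<2-1/T .}
\end{equation*}
This is the antidegradability boundary, which no forward protocol can cross. It is reached in \cite{Mele} with quantum codes. For secret keys, coherent states and homodyne detection suffice.

\paragraph{Reverse heterodyne key generation.}

When Bob is the reference, $\bar n=\tau$. By \eqref{t} and \eqref{het}, a key is available if and only if
\begin{equation}\label{reverseN}
\sqrt{(1+1/N)\,\tau(1+\tau)}+\sqrt{\tau(1+\tau-T)}<\sqrt T .
\end{equation}
The left side increases with $\tau$ and does not increase with $N$. For $N=\infty$ and $\tau=T/(4-T)$, its two terms are $2\sqrt T/(4-T)$ and $(2-T)\sqrt T/(4-T)$, which add up to $\sqrt T$. Some finite modulation therefore gives a key if and only if
\begin{equation*}
\boxed{\xi<\frac2{4-T}.}
\end{equation*}
The threshold goes from $2/3$ at short distance to $1/2$ at long distance, and does not depend on the trusted noise of Bob's detector. When \eqref{reverseN} fails, Eve's attack works against every measurement of Bob. For each $N$, heterodyne detection thus tolerates as much noise as the best collective receiver.

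\paragraph{Reverse homodyne key generation.}

Alice's conditional variance on Bob's quadrature is $1+T\xi$, while Eve's best value is $1/[T(\chi+1/V)]$ \cite{virtual}. By \eqref{main}, a key is available if and only if
\begin{equation*}
\boxed{(1+T\xi)(1-T+T\xi+T/V)<1 .}
\end{equation*}
At strong modulation and high loss, this also tends to $\xi<1/2$.

\paragraph{Unconditional security.}

We now show that every rate below $\Delta I$ is secure against general attacks, which completes the proof of \eqref{main}. The optimality of Gaussian attacks \cite{optimal} does not apply to our non-Gaussian processing. We use instead the fact that the test determines the state, together with entropy accumulation as in \cite{MR}.

For any state $\omega$ of the modes $AB$ of one round, let $h(\omega)=H(U|FE)$, where $E$ purifies $\omega$. This function is convex, since Eve can learn which term of a mixture was prepared. It is continuous in trace norm, by Uhlmann's theorem and the continuity bound of \cite{Winter}. If $h_0$ is its value on the expected state, then $\Delta I=h_0-H(U|FX)$.

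Each round is a test with a small probability $\gamma$, and the choice is revealed after transmission. In a test round, $U$ and $F$ are set to zero, and the heterodyne outcomes are disclosed on a finite grid with overflow cells. Let $q(\omega)$ be their law and $q_0$ its expected value. For every $\mu>0$ there are a grid and an $r>0$ such that
\begin{equation*}
\|q(\omega)-q_0\|_1\le r\quad\Longrightarrow\quad h(\omega)\ge h_0-\mu .
\end{equation*}
Otherwise, finer and larger grids with $r\to0$ would give states $\omega_k$ with $h(\omega_k)<h_0-\mu$ whose heterodyne laws converge weakly to the expected law. Their characteristic functions would converge pointwise, with or without trusted Gaussian detector noise. Pointwise convergence to the characteristic function of a state implies convergence in trace norm \cite{Levy}, which contradicts the continuity of $h$.

The convex function $q\mapsto\inf\{h(\omega):q(\omega)=q\}$ therefore dominates the continuous concave function $h_0-\mu-(\ln2/r)\|q-q_0\|_1$. By separation, an affine function $f$ lies between them. It satisfies
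\begin{equation}\label{tradeoff}
h(\omega)\ge f(q(\omega))\ \text{for all }\omega,\qquad f(q_0)\ge h_0-\mu .
\end{equation}

We use the generalized entropy accumulation theorem \cite{GEAT} without internal memory, where its non-signalling condition is automatic. In that case it reads as follows. Let channels $E_{i-1}\to U_iE_i$, $i=1,\dots,n$, act on finite-dimensional systems and record classical values $K_i$ that remain in $E_n$. Let $\tilde f$ be affine, and suppose that $H(U_i|E_i\tilde E)\ge\tilde f(\text{law of }K_i)$ for every input on $E_{i-1}$ and a spectator $\tilde E$. Consider an event, determined by the $K_i$ and of probability at least $\varepsilon$, on which $\tilde f$ of their empirical law is at least $\tilde h$. Conditioned on this event,
\begin{equation*}
H_{\min}^\varepsilon(U^n|E_n)\ge n\tilde h-c\sqrt n ,
\end{equation*}
where $c$ depends only on $\tilde f$, $\varepsilon$ and the alphabet of $U$.

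Start from an arbitrary joint state of the $n$ rounds and Eve. Let $E_i$ contain Eve's system, the public data of the first $i$ rounds, and all modes not yet measured. Let $K_i$ be the test result, or a blank in a key round. The other systems can be obtained from a purification of the state $\omega$ of round $i$, so $H(U_i|E_i\tilde E)\ge(1-\gamma)h(\omega)$. By \eqref{tradeoff} we may take $\tilde f=(1-\gamma)f(k/\gamma)$, where $k$ is the vector of probabilities of the non-blank values and $f$ is extended affinely.

The parties accept if the empirical value of $\tilde f$ is at least $\tilde h=(1-\gamma)(h_0-2\mu)$. On the expected state this happens with probability tending to one. Attacks accepted with probability below $\varepsilon$ contribute at most $\varepsilon$ to the security error.

The reference then sends a syndrome of $n[H(U|FX)+\mu]$ nats and a verification hash. The syndrome suffices for decoding on the expected state, using a fine enough quantization of $X$. We subtract these messages and the abort bit from the min-entropy, and apply privacy amplification. The resulting rate tends to $\Delta I$ as $n\to\infty$ and then $\gamma,\mu\to0$.

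Finally, $c$ does not depend on the dimensions of the quantum systems. Every state of the $n$ rounds is a trace-norm limit of states with bounded photon numbers, and the security error is continuous in the state. The same bound therefore holds without a photon-number cutoff.

\paragraph{Conclusion.}

We have found the exact conditions under which the coherent-state protocols give a key with one-way reconciliation. Quantum memories, collective measurements and coherent attacks do not move these boundaries from where individual Gaussian attacks place them. In particular, the 1.4~dB limit of the direct heterodyne protocol and the vanishing noise tolerance of the reverse protocols at long distance are both properties of the usual post-processing.

Our result concerns the range. The key comes from rare events, and we have estimated its rate explicitly only for direct heterodyne reconciliation under pure loss. We do not know the optimal rates in the newly secure region, or whether \eqref{main} holds when the reference records more than two quadratures per pulse. Protocols with two-way discussion, such as post-selection by the partner \cite{silberhorn}, are not subject to these limits.

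\end{document}
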